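\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Explicit rates and critical limits for Schatten balls]{Explicit rates, second order terms and critical limits for Schatten ball intersection and difference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Zeng found the exponential order of the volumes of the intersection and the difference of a Schatten $p$-ball and a dilated Schatten $q$-ball. For differences with $q<p$ their rate is an unsolved variational problem. We solve it for all $0<q<p\le\infty$. In every regime of speed $n^2$ we also find the term of order $n$ in the logarithmic volume, reducing the error from $o(n^2)$ to $O(\log^5n)$. Finally, for all $p\ne q$ in $(0,\infty]$ we compute the limit of the intersection volume at the threshold of Kabluchko, Prochno, and Th\"ale, and throughout the critical window. The results cover real, complex and quaternionic matrices, self-adjoint or not.
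\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much of a high dimensional ball is covered by a dilate of another one? For $\ell_p^n$ balls this question of Milman was studied by Schechtman and Zinn \cite{SZ90}. The covered proportion jumps from $0$ to $1$ at a threshold \cite{SS91}, and for finite exponents it tends to $1/2$ at the threshold itself \cite{Sch01}. For Schatten balls the threshold was located by Kabluchko, Prochno, and Th\"ale \cite{KPT20}, and Wang and Zeng \cite{WZ26} recently obtained the exponential rates on both sides of it. In this paper we sharpen their results.

We first fix the notation. Let $\beta=1,2,4$ correspond to real, complex and quaternionic $n\times n$ matrices. We put $\kappa=1$ when we work in the space of self-adjoint matrices and $\kappa=2$ in the space of all matrices. The real dimension is
$$d=\tfrac12\kappa\beta n^2+(2-\kappa)\gamma n,\qquad \gamma=1-\beta/2 .$$
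Let $\D_p$ be the Schatten $p$-ball of volume one. Throughout, $p\neq q$ belong to $(0,\infty]$. For a probability measure $\mu$ on $\R$, write $m_s(\mu)=\int|x|^s\dd\mu$ and $\|\mu\|_s=m_s(\mu)^{1/s}$, with the usual meaning for $\|\mu\|_\infty$. Its free entropy is $\Sigma(\mu)=\iint\log|x-y|\dd\mu\dd\mu$. If $\mu$ has density $\rho$, we set
$$\mathcal E(\mu)=-\int\log\bigl(|x|^{\kappa-1}\rho(x)\bigr)\dd\mu,\qquad G(\mu)=\mathcal E(\mu)-(2-\kappa)\Sigma(\mu).$$
Note that $G$ is dilation invariant. The Ullman law $\nu_p$ and the arcsine law $\nu_\infty$ have the densities
$$h_p(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}\dd t}{\sqrt{t^2-x^2}},\qquad h_\infty(x)=\frac1{\pi\sqrt{1-x^2}}\qquad\text{on }[-1,1].$$
The constants of \cite{WZ26} can be written as
$$b_p=\frac1{\|\nu_p\|_p},\quad r_{p,q}=b_p\|\nu_p\|_q,\quad s_{p,q}=\frac1{r_{q,p}},\quad c_{p,q}=e^{\frac1{2q}-\frac1{2p}}\frac{b_p}{b_q},\quad t^*_{p,q}=\frac{r_{p,q}}{c_{p,q}}.$$

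Given $t>0$, put $r=c_{p,q}t$ and
\begin{equation}\label{e:Vn}
\mathcal V_n(t)=\begin{cases}\vol(\D_p\cap t\D_q),&0<r\le r_{p,q},\\ \vol(\D_p\setminus t\D_q),& q<p\text{ and }r_{p,q}<r<1.\end{cases}
\end{equation}
Let $\mu_r$ maximize $\Sigma(\mu)$ subject to $\|\mu\|_p\le1$, together with $\|\mu\|_q\le r$ in the first case and $\|\mu\|_q\ge r$ in the second. Define
\begin{equation}\label{e:Lam}
\Lambda(r)=\frac12\Bigl(\log\frac{b_p}2-\frac1{2p}-\Sigma(\mu_r)\Bigr).
\end{equation}
By \cite[Theorems 1.1 and 1.2]{WZ26}, $\log\mathcal V_n(t)=-\kappa\beta n^2\Lambda(r)+o(n^2)$, provided $p<\infty$ in the first case. There $\Lambda$ is called $\mathcal I_{p,q}$ in the first case and $\Phi_{p,q}$ in the second.

We shall see that for some multiplier $\lambda=\lambda(r)$, the measure $\mu_r$ is the equilibrium measure of the field
\begin{equation}\label{e:field}
V(x)=\frac{1-\lambda}{2p}|x|^p+\frac{\lambda}{2q}\Bigl|\frac xr\Bigr|^q .
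\end{equation}
A term with an infinite exponent is to be replaced by the restriction $|x|\le1$, respectively $|x|\le r$. Our first result gives the next term of the expansion.

\begin{theorem}\label{t:second}
In both cases of \eqref{e:Vn}, for fixed $t$,
$$\log\mathcal V_n(t)=-2d\,\Lambda(r)+\gamma n\bigl[G(\mu_r)-(1-\lambda)G(\nu_p)-\lambda G(\nu_q)\bigr]+O(\log^5n).$$
\end{theorem}

The second result describes the threshold. Let $\mathsf N$ be the standard normal distribution function, and let $\mathrm{TW}_\beta$ be the Tracy--Widom distribution function normalized as in \cite{RRV11}.

\begin{theorem}\label{t:crit}
Let $s\in\R$.
\begin{enumerate}
\item[(i)] If $q<\infty$ and $\alpha=q/p$, then
$$\lim_{n\to\infty}\vol\bigl(\D_p\cap e^{s/n}t^*_{p,q}\D_q\bigr)=\mathsf N\Bigl(\sqrt{\frac{2q}{\kappa\beta}}\ \frac{\kappa\beta s+\gamma\Theta}{|1-\alpha|}\Bigr),$$
where
$$\Theta=(1-\alpha)\bigl(G(\nu_p)-G(\nu_q)\bigr)+(1+\alpha)\int\log\frac{h_q}{h_p}\dd\nu_q-(2-\kappa)\frac{(1-\alpha)^2}{2q}.$$
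\item[(ii)] If $q=\infty$, then
$$\lim_{n\to\infty}\vol\bigl(\D_p\cap e^{sn^{-2/3}}t^*_{p,\infty}\D_\infty\bigr)=\mathrm{TW}_\beta\bigl((\sqrt2\kappa p)^{2/3}s\bigr)^{2/\kappa}.$$
\end{enumerate}
\end{theorem}

Thus for $q<\infty$ the critical value is $1/2$ for complex matrices, but not in general. For real symmetric matrices and $(p,q)=(\infty,2)$ it equals $\mathsf N(1-2\log2)\approx0.35$.

We next turn to the rate $\Phi_{p,q}$ for $q<p$, for which an explicit form was considered out of reach in \cite{WZ26}. For $0\le b<1$ let
$$A_s(b)=\frac1\pi\int_b^1\frac{y^{s/2}\,\dd y}{\sqrt{(y-b)(1-y)}}={}_2F_1\Bigl(-\frac s2,\frac12;1;1-b\Bigr),\qquad v_s=\frac{A_{s-2}(b)}{A_s(b)},\quad v_\infty=1.$$
Put $\chi=\frac{p-q}{p+q}(1-bv_pv_q)$, where $bv_pv_q=0$ if $b=0$. Consider the following formulas in two parameters $b$ and $\theta$:
\begin{equation}\label{e:par}
\begin{gathered}
r=\frac{[\frac12A_q(b)(1+(1+\theta)\chi)]^{1/q}}{[\frac12A_p(b)(1+\theta\chi)]^{1/p}},\qquad \lambda=-\theta\bigl(1+(1+\theta)\chi\bigr),\\
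\Lambda(r)=\frac1{2p}\log\frac{A_p(b)(1+\theta\chi)}{A_p(0)}-\frac{\log(1-b)}4+\frac\theta4\Bigl(\frac1q-\frac1p\Bigr)\bigl((1+\theta)\chi-1\bigr).
\end{gathered}
\end{equation}
If $p=\infty$, the denominator of $r$ and the ratio $\frac{p-q}{p+q}$ are $1$, and the first term of $\Lambda$ is $0$.

One phase involves an elliptic curve. For $0<a<b<1$, let $\Pi(y)=y(y-a)(y-b)(y-1)$, and let $\xi$ be the signed measure $\operatorname{sgn}(y-b)\,\dd y/(\pi\sqrt{|\Pi(y)|})$ on $[0,a]\cup[b,1]$. Set
$$B_s=\int t^{s/2}\dd\xi,\quad M_s(y)=\frac1{B_s}\int\frac{t^{s/2}-y^{s/2}}{t-y}\,\xi(\dd t),\quad M_\infty(y)=\frac1{1-y},\quad M=M_p-M_q.$$

\begin{theorem}\label{t:rate}
Let $0<q<p\le\infty$. There are numbers $r_{p,q}\le r_1\le r_2<1$, with $r_1>r_{p,q}$ exactly when $q>1$ and $r_2>r_1$ exactly when $q>2$, such that the following hold.
\begin{enumerate}
\item[(i)] \emph{One interval.} For $r_{p,q}<r\le r_1$, the measure $\mu_r$ is a dilate of $(1+\theta)\nu_p-\theta\nu_q$, and \eqref{e:par} holds with $b=0$ and $0<\theta\le\theta_1$. Here $\theta_1/(1+\theta_1)=\inf_{(0,1)}h_p/h_q$. If $1<q\le2$, then $\theta_1=(q-1)/(1-q/p)$.
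\item[(ii)] \emph{Three intervals.} For $r_1<r<r_2$, the measure $\mu_r$ is a dilate of the probability measure
$$\mu(\dd x)=\frac\vartheta\pi|M(x^2)|\sqrt{\bigl((1-x^2)(x^2-a)(x^2-b)\bigr)_+}\,\dd x .$$
Here $\vartheta$ is the normalizing constant, and $(a,b)$ is the only pair such that $M$ changes sign exactly once on $(0,1)$, from $-$ to $+$, and
$$\int_a^bM(y)\sqrt{\Pi(y)}\,\frac{\dd y}y=0,\qquad\|\mu\|_q=r\|\mu\|_p.$$
Moreover, $\lambda=-2\vartheta m_q(\mu)/B_q$ and
$$\Lambda(r)=\frac12\log\frac{b_p\|\mu\|_p}2-\frac1{2p}-\frac\lambda4\Bigl(\frac1q-\frac1p\Bigr)-\frac12\int\log|x|\dd\mu.$$
\item[(iii)] \emph{Two intervals.} For all other $r\in(r_{p,q},1)$, \eqref{e:par} holds with $\theta=v_p/(v_q-v_p)$. The parameter $b$ runs over $(0,1)$ if $q\le2$. If $q>2$, it runs over $[b^*,1)$, where $b^*$ is the largest root in $(0,1)$ of
\begin{equation}\label{e:bstar}
\Bigl(\frac1q-\frac1p\Bigr)\theta v_q\sqrt b=\operatorname{artanh}\sqrt b .
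\end{equation}
\end{enumerate}
The maps $\theta\mapsto r$ in (i) and $b\mapsto r$ in (iii) are increasing bijections.
\end{theorem}

For example, $\Phi_{\infty,2}(r)$ equals $\frac12(2r^2-1)^2$ for $\frac12<r^2\le\frac34$ and $\frac18-\frac14\log(4-4r^2)$ for $\frac34<r^2<1$. The rate for differences with $p<q$ is already explicit in \cite{WZ26}, so the first order rate is now explicit in all cases. We do not refine that regime, whose speed is below $n^2$, and we do not claim that the power $5$ in Theorem \ref{t:second} is optimal.

Let us compare with other work. Sonnleitner and Th\"ale \cite{SoT23} took up the critical case and settled it for $\kappa=1$, $\beta=p=2$, $q=\infty$. For a single self-adjoint ball, the logarithmic volume is known up to $o(n)$ for $p\ge2$ \cite{DMP25} and for $p>1$ \cite{Son25}. The latter paper builds on \cite{LS17}, and it reaches $o(1)$ when $\beta=2$ and $p\ge1$. It leaves open $p=1$ for $\beta\ne2$, as well as the case $\kappa=2$. Both are covered by \eqref{e:ball} below, on comparing with the Euclidean ball. Dworaczek Guera, Memin, and Pain \cite{DMP25} also proved a central limit theorem for $p\ge2$ and $C^3$ test functions. Combined with these expansions, it would give Theorem \ref{t:crit}(i) for $\kappa=1$, $2\le p<\infty$, and $q>3$ or $q=2$. For $p=\infty$, the possible shapes of the support in Theorem \ref{t:rate} go back to Kuijlaars and Dragnev \cite{KD99}.

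Our main probabilistic tool is a rigidity estimate for log-gases (Lemma \ref{l:rig}) that allows hard edges, several intervals, and singular or vanishing densities. It applies the maximum principle to the conditional law of one particle, an idea used for Coulomb gases in \cite{Ame21,AR20,Tho25}, and then passes from potentials to discrepancy in the spirit of \cite{Bla92}. We combine it with changes of variables \cite{Shc14,BFG15}, the loop equation \cite{Joh98}, and conditioning at the edge \cite{BEY14}. For Theorem \ref{t:rate} we vary the total mass, as in \cite{BR99}, and use Descartes' rule of signs to show that a new interval of the support can only appear at the origin.

Section \ref{s:pre} collects facts from potential theory. Theorems \ref{t:second}, \ref{t:crit} and \ref{t:rate} are proved in Sections \ref{s:int}, \ref{s:crit} and \ref{s:diff}, respectively.

\section{Preliminaries on equilibrium measures}\label{s:pre}

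Below, $n$ is large and $c,C>0$ are constants independent of $n$ that may change from line to line. We write $L^\mu(z)=\int\log|z-t|\,\mu(\dd t)$. A \emph{field} is a continuous function $W$ on a closed interval $D$ with $W(y)\ge c|y|^c-C$.

\begin{lemma}[{\cite[Theorems I.1.3, I.3.3 and II.3.2]{ST97}}]\label{l:ST}
\leavevmode
\begin{enumerate}
\item[(i)] The functional $\int W\dd\mu-\frac12\Sigma(\mu)$ has a unique minimizer among probability measures on $D$, the equilibrium measure, and its support is compact. A compactly supported probability measure $\mu$ on $D$ with continuous potential is this minimizer if and only if
$$\phi=W-L^\mu-\min_D(W-L^\mu)$$
vanishes on the support of $\mu$.
\item[(ii)] Let $\mu,\nu$ be compactly supported positive measures with continuous potentials and $\nu(\R)\le\mu(\R)$. If $L^\nu\le L^\mu+a$ on the support of $\mu$, then the same holds on $\C$.
\end{enumerate}
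\end{lemma}

By \cite[Theorem IV.5.1]{ST97}, $\nu_p$ is the equilibrium measure of $V_p(x)=|b_px|^p/(2p)$ on $\R$, while $\nu_\infty$ is that of $V_\infty=0$ on $[-1,1]$. Moreover, $A_s(0)=2b_s^{-s}$ and
\begin{equation}\label{e:ull}
L^{\nu_p}=V_p-\log2-\frac1p\ \text{ on }[-1,1],\qquad m_s(\nu_p)=\frac{A_s(0)}{1+s/p},\qquad\Sigma(\nu_p)=-\log2-\frac1{2p}.
\end{equation}
If $\mu$ is symmetric and $\eta$ is its image under $x\mapsto x^2$, then $L^\eta(x^2)=2L^\mu(x)$ and $\Sigma(\eta)=2\Sigma(\mu)$. Hence $\mu$ is the equilibrium measure of an even field $V$ exactly when $\eta$ is that of $2V(\sqrt y)$.

\begin{lemma}\label{l:lag}
Let $\mu$ be the equilibrium measure of $V=\sigma|x|^p+\tau|x|^q$ with $\sigma\ge0$. If an exponent is infinite, replace its term by the restriction $|x|\le1$, regard its coefficient as positive, and assume $\|\mu\|_\infty=1$. Put $r=\|\mu\|_q/\|\mu\|_p$. Then the dilate of $\mu$ with $p$-norm one is the equilibrium measure of \eqref{e:field} for some $\lambda$, and $\lambda=2\tau qm_q(\mu)$ if $q<\infty$. It is the unique maximizer of $\Sigma(\nu)$ subject to $\|\nu\|_p\le1$, together with $\|\nu\|_q\le r$ if $\tau\ge0$ and $\|\nu\|_q\ge r$ if $\tau<0$.
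\end{lemma}

\begin{proof}
Dilate so that $\|\mu\|_p=1$. For finite exponents, stationarity under dilations gives $2\sigma pm_p(\mu)+2\tau qm_q(\mu)=1$, which is the form \eqref{e:field}. Otherwise \eqref{e:field} just defines $\lambda$. Every competitor $\nu\ne\mu$ has $\int V\dd\nu\le\int V\dd\mu$, and therefore $\Sigma(\nu)<\Sigma(\mu)$.
\end{proof}

For $-1\le\theta\le0$, Lemma \ref{l:ST} shows that $(1+\theta)\nu_p-\theta\nu_q$ is the equilibrium measure of $(1+\theta)V_p-\theta V_q$. Its ratio $r$ moves continuously from $s_{p,q}$ to $r_{p,q}$, and this identifies $\mu_r$ in that range. For $r\le s_{p,q}$, the measure $\mu_r$ is the dilate of $\nu_q$ with $q$-norm $r$, and $\lambda=1$. These are the optimizers found in \cite{WZ26}.

We call a probability measure $\mu=\rho\,\dd y$ \emph{regular} if the following holds. Its support $S$ is a finite union of compact intervals, and there is a finite set $\mathcal Z\supset\partial S\cup\{0\}$ such that on $S\setminus\mathcal Z$ the density is smooth and positive, with
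\begin{equation}\label{e:reg}
\delta|\rho'|+\delta^2|\rho''|\le C\rho,\qquad\rho\le C\delta^{c-1},\qquad\text{where }\delta(y)=\operatorname{dist}(y,\mathcal Z).
\end{equation}
In that case $\rho(t)$ is comparable to $\rho(s)$ for $|t-s|\le\delta(s)/2$, and $\rho\ge c\delta^C$. Also $\rho^{1+c}$ is integrable for some $c>0$, so $L^\mu$ is H\"older continuous.

Suppose a density is analytic on $S$ apart from finitely many points, and on each side of such a point it is a finite sum of terms $\delta^e(\log\delta)^j\times(\text{analytic})$ with $e>-1$. After adding its finitely many zeros to $\mathcal Z$, comparison with the leading term gives \eqref{e:reg}. Since $h_s(x)=\frac s\pi x^{s-1}\int_x^1t^{-s}(1-t^2)^{-1/2}\dd t$ for $x>0$, this applies to every nonnegative combination $(1+\theta)h_p-\theta h_q$. The image of a symmetric regular measure under $x\mapsto x^2$ is regular.

\section{Intersection of Schatten balls}\label{s:int}

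For a matrix $A$, let $|A|_s$ be its Schatten $s$-quasinorm divided by $n^{1/s}$. We use the same notation for the normalized $\ell_s$ quasinorm of a vector. Theorem \ref{t:second} rests on the following estimate, which applies to differences as well.

\begin{proposition}\label{p:vol}
Let $\mu$ be a regular measure as in Lemma \ref{l:lag}, dilated so that $\|\mu\|_p=1$, and let $\eps_p,\eps_q=O(1/n)$. Let $\Omega=\{A:|A|_p\le e^{\eps_p},\ |A|_q\le re^{\eps_q}\}$, with the second inequality reversed if $\tau<0$. Then
$$\log\vol\Omega=d\bigl[\Sigma(\mu)+(1-\lambda)\eps_p+\lambda\eps_q\bigr]+\gamma nG(\mu)+a_n+O(\log^5n),$$
where $a_n$ depends only on $n,\beta,\kappa$. With the same $a_n$,
\begin{equation}\label{e:ball}
\log\vol\{|A|_p\le1\}=d\Bigl(\log\frac{b_p}2-\frac1{2p}\Bigr)+\gamma nG(\nu_p)+a_n+O(\log^5n).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:second}]
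Write $\D_p=\{|A|_p\le R_p\}$. By \eqref{e:ball},
\begin{equation}\label{e:eps}
R_q/R_p=c_{p,q}e^{\eps},\qquad d\,\eps=\gamma n\bigl(G(\nu_p)-G(\nu_q)\bigr)+O(\log^5n).
\end{equation}
Thus $\mathcal V_n(t)=\vol\Omega/\vol\{|A|_p\le1\}$ with $\eps_p=0$ and $\eps_q=\eps$. Proposition \ref{p:vol} applies to $\mu_r$ by Section \ref{s:pre} if $s_{p,q}<r<r_{p,q}$, and by Proposition \ref{p:shape} if $q<p$ and $r_{p,q}<r<1$. This gives the claim in these ranges.

For $r=r_{p,q}$ the claim follows from Theorem \ref{t:crit}, whose proof uses only \eqref{e:eps} and Lemma \ref{l:rig} from this section. For $r\le s_{p,q}$ we have $1/t\ge t^*_{q,p}$ and $\mathcal V_n(t)=t^d\vol(\D_q\cap t^{-1}\D_p)$. Theorem \ref{t:crit} then yields $\log\mathcal V_n(t)=d\log t+O(1)$. This suffices, since here $-2\Lambda(r)=\log t$ and the bracket vanishes.
\end{proof}

\subsection{Auxiliary lemmas and proof of the proposition}

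Let $W$ be a field on $D$ with a regular equilibrium measure $\mu=\rho\,\dd y$, and let $w(y)=|y|^e$ with $e\ge-1/2$. Consider the log-gas
\begin{equation}\label{e:gas}
\PP(\dd y)=\frac1Z\prod_{i<j}|y_i-y_j|^\beta\prod_{i=1}^nw(y_i)e^{-\beta nW(y_i)}\dd y\qquad\text{on }D^n.
\end{equation}
Define the signed measure $F$ by $F(f)=\sum_if(y_i)-n\int f\dd\mu$. Put $X=L^F$ and $X_j=X-\log|\cdot-y_j|$.

\begin{lemma}\label{l:rig}
There is an event $\mathcal R$ of probability at least $1-n^{-2}$ on which
\begin{enumerate}
\item[(a)] $n\phi(y_i)\le C\log n$, $|y_i|\le C$, $\delta(y_i)\ge n^{-C}$ and $|y_i-y_j|\ge n^{-C}$ for all $i\ne j$;
\item[(b)] $\bigl|X(z)-\log\min(1,|z-y_1|,\dots,|z-y_n|)\bigr|\le C\log n$ for all $z\in\C\setminus\{y_1,\dots,y_n\}$;
\item[(c)] $|F(J)|\le C\log^2n$ for every interval $J$.
\end{enumerate}
\end{lemma}

In particular, $F(f)=O(\log^2n)$ on $\mathcal R$ if $f$ has locally bounded variation.

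\begin{lemma}\label{l:win}
Let $f(y)=(|y|^{e_1},|y|^{e_2})$ with $0<e_1<e_2$, and let $(\zeta_n)$ be a bounded sequence in $\R^2$. Then
$\PP\bigl(y\in S^n,\ |F(f)-\zeta_n|\le1/n\bigr)\ge e^{-C\log^5n}$.
\end{lemma}

\begin{lemma}\label{l:Z}
There is $a_n'$, depending only on $n$ and $\beta$, such that
$$\log Z=\beta n^2\Bigl(\frac12\Sigma(\mu)-\int W\dd\mu\Bigr)+n\int\log(w\rho^{-\gamma})\dd\mu+a'_n+O(\log^5n).$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:vol}]
Let $x_i$ be the eigenvalues of $A$ if $\kappa=1$ and its singular values if $\kappa=2$. Put $y_i=x_i^\kappa$, and let a hat denote the image of a measure under $x\mapsto x^\kappa$. By Weyl's integration formula, the volume induces a constant multiple of $\prod_{i<j}|y_i-y_j|^\beta\prod_iw(y_i)\dd y$. Here and below we take
\begin{equation}\label{e:wW}
w(y)=|y|^{-(\kappa-1)\gamma},\qquad W(y)=\kappa V(|y|^{1/\kappa}),
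\end{equation}
with $y\ge0$ if $\kappa=2$. For $V$ as in \eqref{e:field}, the equilibrium measure of $W$ is $\hat\mu$. A change of variables gives $\Sigma(\hat\mu)=\kappa\Sigma(\mu)$ and $\int\log(w\hat\rho^{-\gamma})\dd\hat\mu=\gamma\mathcal E(\mu)$.

By homogeneity we may subtract the same number from $\eps_p$ and $\eps_q$. So we assume $\eps_\infty=0$ if an exponent is infinite; that constraint then says exactly that $y\in D^n$. Up to the Weyl constant,
$$\vol\Omega=Z\,\E\bigl[\mathbf 1_\Omega e^{\beta n\sum_iW(y_i)}\bigr].$$
On $\Omega$ we have
$$\sum_iW(y_i)\le n\int W\dd\hat\mu+\frac{\kappa n}2\bigl((1-\lambda)\eps_p+\lambda\eps_q\bigr)+O(1/n).$$
Equality holds up to $O(1/n)$ when the constrained sums $\sum|x_i|^p$ and $\sum|x_i|^q$ (those with finite exponent) are within $2/n$ of their bounds. By Lemma \ref{l:win}, this part of $\Omega$ has probability at least $e^{-C\log^5n}$. Lemma \ref{l:Z} now gives
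$$\log\vol\Omega=\tfrac12\kappa\beta n^2\bigl[\Sigma(\mu)+(1-\lambda)\eps_p+\lambda\eps_q\bigr]+\gamma n\mathcal E(\mu)+a_n+O(\log^5n),$$
which is the first claim. The same argument for the dilate of $\nu_p$, with $\lambda=0$ and without the second constraint, proves \eqref{e:ball}.
\end{proof}

\subsection{Proofs of auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{l:rig}]
Given the other particles, $y_j$ has density $\pi_j$ proportional to $we^{\beta(X_j-n\phi)}$. The function $X_j$ does not depend on $y_j$. It is subharmonic off $S$ and tends to $-\infty$ at infinity, so its maximum $K_j$ over $\C$ is attained at some $y^*\in S$.

Since $L^\mu$ is H\"older continuous, the polynomial $P(z)=\prod_{i\ne j}(z-y_i)$ satisfies $|P|\le2|P(y^*)|$ on a disc of radius $n^{-C}$ about $y^*$. By Cauchy's estimate, $X_j\ge K_j-C$ on a concentric disc of comparable radius. Integrating over the part of $S$ in this disc bounds the normalizing constant of $\pi_j$ from below, and we get
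$$\pi_j\le n^Cw\,e^{\beta(X_j-K_j-n\phi)}.$$
As $\int_Dwe^{-\beta n\phi/2}\le C$, the event $K_j-X_j(y_j)+\frac n2\phi(y_j)>C_1\log n$ has probability at most $n^{C-\beta C_1}$. Also $\pi_j(y)\le n^C|y|^{-1/2}$, so a set of length $\ell$ has conditional probability at most $n^C\ell^{1/2}$. A union bound gives an event $\mathcal R$ of the required probability on which (a) holds and $X_j(y_j)\ge K_j-C\log n$ for all $j$.

The function $X$ is subharmonic off $S$, including at $\infty$, where it vanishes. Hence $K=\max_SX=\sup_\C X\ge0$. Clearly $K\le K_j+C$. Choose $\epsilon=n^{-C_2}$ so small that each $X_j$ varies by at most $1$ on the disc $|z-y_j|\le\epsilon$. On the boundaries of these discs, $X\ge K-C\log n$. Outside the discs $X$ is superharmonic, so this bound persists there. At $\infty$ it gives $K\le C\log n$. Thus $|X|\le C\log n$ outside the discs and $|X_j|\le C\log n$ in the $j$th disc, which is (b).

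In the upper half plane, $Y(z)=\int\arg(z-t)F(\dd t)$ is a harmonic conjugate of $X$. By (b) and the gradient estimate for harmonic functions, $|\nabla Y(y+is)|\le Cs^{-1}\log n$ for $s\ge\epsilon$. Since $F$ has mass zero, $|Y(y+in)|\le C$. Integration gives $|Y(y+i\epsilon)|\le C\log^2n$. Finally, $Y(y+i\epsilon)=\pi F((y,\infty))+O(1)$ if $C_2$ is large. Indeed, the set $|t-y|\le\sqrt\epsilon$ has $|F|$-mass at most $2$, and its complement contributes an error $O(n\sqrt\epsilon)$. This proves (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:win}]
Call the event $\mathcal G$. We reach it from $\mathcal R$ by moving $O(\log^2n)$ particles. Fix $t_1,t_2\in S\setminus\mathcal Z$ with $|t_1|\ne|t_2|$, so that $f'(t_1)$ and $f'(t_2)$ are linearly independent. Let $k=\lceil C_1\log^2n\rceil$.

Given $y\in\mathcal R$, let $I_0$ index the particles outside $S$, and let $I_m$ index the $k$ particles nearest to $t_m$, for $m=1,2$. By (c), $|I_0|\le C\log^2n$, and the particles of $I_m$ are within $O(k/n)$ of $t_m$. Move the particles of $I_0$ to $t_1$ and those of $I_m$ to $t_m+s_m$. Then $F(f)$ becomes
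$$O(\log^2n)+k\sum_{m=1,2}\bigl(f(t_m+s_m)-f(t_m)\bigr).$$
The first term does not depend on $s_1,s_2$, and its implied constant does not depend on $C_1$. For large $C_1$, the inverse function theorem provides small $s_1,s_2$ for which the result equals $\zeta_n$.

Let $I=I_0\cup I_1\cup I_2$, and let $E\subset S^I$ be the cube of side $n^{-2}$ centered at the new positions. Every configuration $y'$ with $y'_I\in E$ and $y'_{I^c}=y_{I^c}$ belongs to $\mathcal G$. If $\mathsf p$ denotes the density of $\PP$, then, with all indices running over $I$,
\begin{align*}
\log\frac{\mathsf p(y')}{\mathsf p(y)}={}&\beta\sum_i\bigl[X(y_i')-X_i(y_i)+n\phi(y_i)\bigr]+\sum_i\log\frac{w(y_i')}{w(y_i)}\\
&+\beta\sum_{i<j}\log\bigl(|y_i'-y_j'||y_i-y_j|\bigr)-\beta\sum_{i,j}\log|y_i'-y_j|.
\end{align*}
By (a) and (b), each of these $O(\log^4n)$ summands has average at least $-C\log n$ over $E$. Jensen's inequality gives
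$$\mathsf p(y)\le e^{C\log^5n}\int(\mathbf 1_{\mathcal G}\mathsf p)(y_I',y_{I^c})\,\dd y_I'.$$
Integrate over those $y\in\mathcal R$ that produce a given $I$, using $y_I\in[-C,C]^I$. Then sum over the at most $n^{C\log^2n}$ possible sets $I$. The result is $\PP(\mathcal R)\le e^{C\log^5n}\PP(\mathcal G)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:Z}]
Put $\mathcal H_\mu(y)=\frac12\iint_{s\ne t}\log|s-t|F(\dd s)F(\dd t)$. Expanding $F$, we find
$$\sum_{i<j}\log|y_i-y_j|-n\sum_iW(y_i)=n^2\Bigl(\frac12\Sigma(\mu)-\int W\dd\mu\Bigr)+\mathcal H_\mu(y)-n\sum_i\phi(y_i).$$
By Lemma \ref{l:win} we may replace $D$ by $S$, where $\phi=0$.

Let $\mathsf m$ be Lebesgue measure on $[0,1]$, and set $a_n'=\log\int_{[0,1]^n}e^{\beta\mathcal H_{\mathsf m}}$. Let $\Psi$ be the distribution function of $\mu$, let $u_i=\Psi(y_i)$, and put
$$k(s,t)=\log\frac{\Psi(s)-\Psi(t)}{s-t},\qquad k(s,s)=\log\rho(s).$$
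Then
\begin{equation}\label{e:cov}
e^{\beta\mathcal H_\mu(y)}\prod_iw(y_i)\,\dd y=\exp\Bigl\{-\frac\beta2\iint k\,\dd F\dd F+\sum_i\log(w\rho^{-\gamma})(y_i)\Bigr\}e^{\beta\mathcal H_{\mathsf m}(u)}\dd u.
\end{equation}
Consider the configurations satisfying (c) and $\min_i\delta(y_i)\ge n^{-C}$. Condition (c) is the same for $y$ and for $u$. Up to the value of $C$, the second condition says that all $u_i$ are at distance at least $n^{-C}$ from $\Psi(\mathcal Z)$. Apply Lemma \ref{l:rig} to $\mu$, and to $\mathsf m$ with the field $L^{\mathsf m}$. It shows that for large $C$ these configurations carry at least half of the mass of the left side of \eqref{e:cov}, and at least half of $e^{a_n'}$. So it suffices to prove that they satisfy
\begin{equation}\label{e:two}
\iint k\,\dd F\dd F=O(\log^5n),\qquad F\bigl(\log(w\rho^{-\gamma})\bigr)=O(\log^3n).
\end{equation}

We claim that for $s,t\in S\setminus\mathcal Z$,
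\begin{equation}\label{e:k}
|k(s,t)|\le C+C|\log\delta(s)|,\qquad|\partial_sk(s,t)|+\int_S|\partial_s\partial_{t'}k(s,t')|\dd t'\le\frac C{\delta(s)}.
\end{equation}
If $|t-s|\le\delta(s)/2$, write $e^k=\int_0^1\rho(s+v(t-s))\dd v$. Then \eqref{e:reg} gives $k=\log\rho(s)+O(1)$, $|\partial_sk|\le C/\delta(s)$ and $|\partial_s\partial_tk|\le C/\delta(s)^2$. Otherwise $|\Psi(s)-\Psi(t)|\ge c\rho(s)\delta(s)$, and we estimate each term separately in $k$ and in
$$\partial_sk=\frac{\rho(s)}{\Psi(s)-\Psi(t)}-\frac1{s-t},\qquad\partial_s\partial_tk=\frac{\rho(s)\rho(t)}{(\Psi(s)-\Psi(t))^2}-\frac1{(s-t)^2}.$$
This proves \eqref{e:k}.

For large $C_1$, the set $\{\delta<n^{-C_1}\}$ contains no particle, and by \eqref{e:reg} and \eqref{e:k} it contributes $o(1)$ to both integrals in \eqref{e:two}. The rest of $S$ consists of boundedly many intervals, on which $\int\dd s/\delta(s)=O(\log n)$. On each product of two such intervals, integrate by parts in both variables. By (c) and \eqref{e:k}, the result is $O(\log^4n\cdot\log n)$. A single integration by parts gives the second estimate in \eqref{e:two}.
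\end{proof}

\section{Critical intersection of Schatten balls}\label{s:crit}

In this section $y_i=x_i^\kappa$ is the gas \eqref{e:gas}, \eqref{e:wW} with $V=V_p$. Its equilibrium measure is $\mu=\hat\nu_p=\rho\,\dd y$. We need two limit theorems.

\begin{proposition}\label{p:clt}
Let $\varsigma$ be a linear combination of $\nu_p,\nu_q,\nu_\infty$ of total mass zero. Then $\sum_iL^\varsigma(x_i)-n\int L^\varsigma\dd\nu_p$ converges in law to a normal variable with
$$\text{mean }\ \frac\gamma{\kappa\beta}\int\log(|x|^{\kappa-1}h_p)\dd\varsigma\qquad\text{and variance }\ -\frac{\Sigma(\varsigma)}{\kappa\beta}.$$
\end{proposition}

\begin{proposition}\label{p:edge}
Let $p<\infty$. Then $(\sqrt2\kappa pn)^{2/3}(\max_ix_i-1)$ converges in law to $\mathrm{TW}_\beta$, and it is asymptotically independent of $\min_ix_i$.
\end{proposition}

The case $p=2$, $\kappa=1$ contains the asymptotic independence conjectured in \cite{SoT23}.

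\begin{proof}[Proof of Theorem \ref{t:crit}]
Let $A$ be uniform on $\{|A|_p\le1\}$. By \eqref{e:eps},
$$\vol(\D_p\cap e^{v}t^*_{p,q}\D_q)=\PP\bigl(\log(|A|_q/r_{p,q})\le v+\eps\bigr),\qquad n\eps\to\frac{2\gamma}{\kappa\beta}\bigl(G(\nu_p)-G(\nu_q)\bigr).$$
If $p=\infty$, then $|A|_q$ has the law of $|x|_q$. If $p<\infty$, polar coordinates show that it has the law of $U^{1/d}|x|_q/|x|_p$, with $U$ uniform on $[0,1]$. The factor $U^{1/d}$ is negligible. On $\mathcal R$ we have $b_p|x|_p=1+O(n^{-1}\log^2n)$. Hence (ii) follows from Proposition \ref{p:edge}, together with the symmetry $x\mapsto-x$ when $\kappa=1$.

Now let $q<\infty$. By \eqref{e:ull} and Lemma \ref{l:rig}(c), in probability,
$$n\log(|A|_q/r_{p,q})=\sum_if(x_i)-n\int f\dd\nu_p+o(1),\qquad f=(1+\alpha)V_q-2V_p.$$
On $[-1,1]$, the function $f$ differs by a constant from $L^\varsigma$, where
$$\varsigma=(1+\alpha)(\nu_q-\nu_\infty)-2(\nu_p-\nu_\infty)=(1+\alpha)(\nu_q-\nu_p)-(1-\alpha)(\nu_p-\nu_\infty).$$
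On $\mathcal R$ only $O(\log^2n)$ of the $x_i$ lie outside $[-1,1]$. By (a) and \eqref{e:edge} below, they are within $O((\log n/n)^{2/3})$ of it. Since both functions are H\"older continuous, we may replace $f$ by $L^\varsigma$ and apply Proposition \ref{p:clt}.

It remains to compute the constants. From \eqref{e:ull} we get $-\int L^{\nu_s-\nu_\infty}\dd(\nu_{s'}-\nu_\infty)=1/(s+s')$, and so $-\Sigma(\varsigma)=(1-\alpha)^2/(2q)$. The identity $(xh_p)'=p(h_p-h_\infty)$ and an integration by parts give $\int\log(|x|^{\kappa-1}h_p)\dd(\nu_p-\nu_\infty)=(2-\kappa)/p$. Therefore
\begin{align*}
\int\log(|x|^{\kappa-1}h_p)\dd\varsigma&=(1+\alpha)\Bigl(\mathcal E(\nu_p)-\mathcal E(\nu_q)-\int\log\frac{h_q}{h_p}\dd\nu_q\Bigr)-\frac{(1-\alpha)(2-\kappa)}p\\
&=2\bigl(G(\nu_p)-G(\nu_q)\bigr)-\Theta,
\end{align*}
and (i) follows.
\end{proof}

\subsection{Proofs of the propositions}

\begin{proof}[Proof of Proposition \ref{p:clt}]
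Take $\mathcal Z=\{-1,0,1\}$. Let $g$ be the density of $\hat\varsigma$, and let $\Gamma(y)=\int_{-\infty}^yg$. Then $\Gamma$ vanishes on $\mathcal Z$, and $|\Gamma|+\delta|g|\le C\delta^c$. Let $\epsilon=e^{-\sqrt{\log n}}$. Multiply $\Gamma$ by a smooth cutoff at scale $\epsilon$, equal to $0$ for $\delta\le\epsilon$ and to $1$ for $\delta\ge2\epsilon$, and call the product $\Gamma_n$. Put
$$g_n=\Gamma_n',\qquad f_n=L^{g_n},\qquad\psi=\Gamma_n/\rho,$$
with $\psi=0$ off $S$. The functions $\psi,f_n$ and their derivatives of any fixed order are bounded by $n^{o(1)}$.

For some $a>1$ we have $\|g_n-g\|_{a}\le C\epsilon^c$. By Lemma \ref{l:rig}(b), the norm of $X$ on $S$ with the dual exponent is $O(\log n)$. Hence on $\mathcal R$,
$$F(L^g)-F(f_n)=\int X\,(g-g_n)\,\dd y=o(1).$$

Let $\psi[s,t]=(\psi(s)-\psi(t))/(s-t)$, and let $\mathsf p$ be the density of the gas. The relation $W'=(L^\mu)'$ on $S\setminus\mathcal Z$ gives
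$$\int\psi[s,t]\mu(\dd t)-\psi(s)W'(s)=-f_n(s),\qquad\frac12\iint\psi[s,t]\dd\mu\dd\mu=\int\psi W'\dd\mu.$$
Consequently,
$$\frac1{n\mathsf p}\sum_i\partial_i\bigl(\psi(y_i)\mathsf p\bigr)=-\beta F(f_n)+\frac1n\sum_i\Bigl(\gamma\psi'+\frac{\psi w'}w\Bigr)(y_i)+\frac\beta{2n}\iint\psi[s,t]\dd F\dd F.$$
The last term is at most $n^{-1+o(1)}$ in absolute value on $\mathcal R$, by (c), and at most $n^{1+o(1)}$ everywhere. So it tends to zero in mean. In the same way, averages over the particles may be replaced by integrals against $\mu$. Integration by parts gives
\begin{gather*}
\int\Bigl(\gamma\psi'+\frac{\psi w'}w\Bigr)\dd\mu=\int g_n\log\frac{\rho^\gamma}w\,\dd y\to m:=\gamma\int\log(|x|^{\kappa-1}h_p)\dd\varsigma,\\
\int\psi f_n'\dd\mu=-\int f_ng_n\,\dd y\to v:=-\kappa\Sigma(\varsigma).
\end{gather*}

Now multiply the divergence identity by $e^{itF(f_n)}\mathsf p$ and integrate by parts. The characteristic function $\varphi_n$ of $F(f_n)$ satisfies $\beta\varphi_n'(t)=(im-vt)\varphi_n(t)+o(1)$, locally uniformly in $t$. Thus $F(L^g)$ is asymptotically normal with mean $m/\beta$ and variance $v/\beta$. The statistic in the proposition is $F(L^g)/\kappa$.
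\end{proof}

\begin{proof}[Proof of Proposition \ref{p:edge}]
Near $1$, the density $\rho$ is $\sqrt{1-y}$ times a positive analytic function, and $W$ is analytic. Continuing the relation $W'=(L^\mu)'$ around $1$, we find an analytic function $a>0$ near $1$ with
\begin{equation}\label{e:edge}
\pi\mu([y,1])=(1-y)^{3/2}a(y)\quad(y\le1),\qquad\phi(y)=(y-1)^{3/2}a(y)\quad(y\ge1).
\end{equation}
Also $\phi$ increases on $[1,\infty)$, because $y\phi'(y)$ does.

Let $T$ be the increasing map that sends $\nu_2$ to $\mu$. By \eqref{e:edge} it extends analytically across $1$ with $T'(1)>0$, and $\phi\circ T$ is the function $\phi$ of the Gaussian field $V_2(z)=z^2$. Hence
\begin{equation}\label{e:T}
W(T(z))-L^\mu(T(z))=z^2-L^{\nu_2}(z)+\text{const}\qquad\text{near }z=1.
\end{equation}
Since $h_p(x)\sim\frac p\pi\sqrt{2(1-x)}$, the relation $x^\kappa=T(z)$ gives $2(z-1)\sim(\sqrt2\kappa p)^{2/3}(x-1)$ as $z\to1$.

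\emph{Step 1: the Gaussian gas.} Let $z_1>\dots>z_n$ be the gas with field $z^2$ and $w=1$. By \cite[Theorem 1.1]{RRV11}, $2n^{2/3}(z_1-1)$ converges in law to $\mathrm{TW}_\beta$. Define $\zeta_j$ by $\nu_2([\zeta_j,1])=j/n$, and put
$$\ell_j=n^{-2/3}\min(j,n+1-j)^{-1/3}\log^3n,\qquad K=\lfloor\sqrt n\rfloor.$$
Then $\sum_j\ell_j=O(\log^3n)$. By Lemma \ref{l:rig} and \eqref{e:edge}, on $\mathcal R$ we have $|z_j-\zeta_j|\le\ell_j$ for all $j$. Call $\bz=(z_j)_{j>K}$ \emph{good} if it satisfies these bounds. The conditional law $\mathbb Q_\bz$ of $z_1,\dots,z_K$ has density proportional to
$$\prod_{i<j\le K}(z_i-z_j)_+^\beta\prod_{i\le K}a_\bz(z_i),\qquad a_\bz(x)=e^{-\beta nx^2}\prod_{j>K}(x-z_j)_+^\beta.$$

Let $\bz,\bz'$ be good and let $\ell=2\ell_K$. Where $a_{\bz'}(x-\ell)>0$ we also have $a_\bz(x)>0$, and
$$\frac1\beta\frac{\dd}{\dd x}\log\frac{a_{\bz'}(x-\ell)}{a_\bz(x)}=2n\ell+\sum_{j>K}\Bigl(\frac1{x-\ell-z_j'}-\frac1{x-z_j}\Bigr)>0.$$
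Indeed, the terms with $j\le n/2$ are nonnegative, the others sum to at least $-C\log^3n$, and $n\ell\ge n^{1/6}\log^3n$.

We use the Holley--Preston criterion \cite{KR80}: a probability density $f$ stochastically dominates $g$ if $f(x\vee y)g(x\wedge y)\ge f(x)g(y)$. Each factor $(z_i-z_j)_+^\beta$ is a log-concave function of a difference, so it satisfies this inequality with $f=g$. It follows that $\mathbb Q_\bz$ is dominated by the translate of $\mathbb Q_{\bz'}$ by $\ell$, and vice versa.

Average over good $\bz'$ with respect to the Gaussian law, and note that $n^{2/3}\ell\to0$. We conclude that, uniformly in good $\bz$, the law of $2n^{2/3}(z_1-1)$ under $\mathbb Q_\bz$ tends to $\mathrm{TW}_\beta$. Moreover, $\mathbb Q_\bz$ gives mass $1-o(1)$ to the convex set
$$\mathcal C=\{z_1>\dots>z_K>z_{K+1},\ |z_j-\zeta_j|\le3\ell_j\text{ for }j\le K\}.$$

\emph{Step 2: comparison.} Order our gas as $y_1>\dots>y_n$. Put $z_j=T^{-1}(y_j)$ for $j\le n/4$ and $z_j=\zeta_j$ for $j>n/4$. Condition on $(y_j)_{j>K}$. By Lemma \ref{l:rig}, the following hold outside an event of probability $o(1)$: the vector $\bz$ is good, $\sum_{j>K}|y_j-T(\zeta_j)|\le C\log^2n$, and the conditional law $\mathbb Q'$ of $z_1,\dots,z_K$ gives mass $1-o(1)$ to $\mathcal C$.

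For $z$ near $1$, the kernel
$$g(z,z')=\frac{T'(z)}{T(z)-T(z')}-\frac1{z-z'}$$
is uniformly Lipschitz in $z'\in[1/4,1+c]$ and has uniformly bounded variation in $z'\in[-1,1]$. Differentiate the logarithm of the ratio of the two densities on $\mathcal C$. Then, for $j\neq i$, replace $z_j$ by $\zeta_j$ and $y_j$ by $T(\zeta_j)$. This gives
$$\frac1\beta\partial_i\log\frac{\dd\mathbb Q'}{\dd\mathbb Q_\bz}=n\Bigl[\int g(z_i,\cdot)\dd\nu_2-(W\circ T)'(z_i)+2z_i\Bigr]+O(\log^3n).$$
The bracket vanishes by \eqref{e:T}, and the $\ell_1$ diameter of $\mathcal C$ is $O(n^{-1/3}\log^3n)$. So the ratio is constant on $\mathcal C$ up to a factor $1+o(1)$, and $\mathbb Q'-\mathbb Q_\bz\to0$ in total variation.

Thus the conditional law of $2n^{2/3}(z_1-1)$ given $(y_j)_{j>K}$ tends to $\mathrm{TW}_\beta$ in probability. Both assertions follow.
\end{proof}

\section{Difference of Schatten balls}\label{s:diff}

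Let $q<p$. We work in the variable $y=x^2$, with $P=p/2$ and $Q=q/2$. We consider the fields
\begin{equation}\label{e:W}
W=\sigma y^P-\tau y^Q\ \text{ on }D=[0,\infty),\qquad\text{or}\qquad W=-\tau y^Q\ \text{ on }D=[0,1]\ \text{ if }p=\infty,
\end{equation}
where $\sigma,\tau>0$. Let $W_0$ be the field with $\sigma=\tau=1$, and let $y_*$ be its unique minimum point. Up to a dilation, every field \eqref{e:W} is $W_0/u$ for some $u>0$.

Let $\eta_u$ be $u$ times the equilibrium measure of $W_0/u$, and let $S_u$ be its support. Let $\mu^u$ be the symmetric measure whose image under $x\mapsto x^2$ is $\eta_u/u$, and set $r(u)=\|\mu^u\|_q/\|\mu^u\|_p$. We say that a set has type I, II or III if it has the form $[0,c]$, $[0,a]\cup[b,c]$ or $[b,c]$, respectively, with $0<a<b<c$.

\begin{proposition}\label{p:shape}
The map $u\mapsto r(u)$ is a decreasing bijection of $(0,\infty)$ onto $(r_{p,q},1)$. The measure $\mu^u$ is regular and satisfies the hypotheses of Lemma \ref{l:lag}, so $\mu_{r(u)}$ is a dilate of it. As $u$ increases, $S_u$ has type III, then type II, then type I. Type III always occurs. Type II occurs for an open set of $u$, which is empty if $q\le2$.
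\end{proposition}

We use two lemmas, whose proofs are given at the end of the section. Write $\phi_u=W_0-L^{\eta_u}-\min_D(W_0-L^{\eta_u})$. For a measure $\eta$, let $H(z)=z\int(z-t)^{-1}\eta(\dd t)$. A \emph{gap} is a component of $(0,\sup D)\setminus\operatorname{supp}\eta$.

\begin{lemma}\label{l:an}
For $\eta=\eta_u$, the function $(H-zW_0')^2$ extends to a function $\mathcal Q$ that is analytic on $\C\setminus(-\infty,0]$, except for a simple pole at $1\in S_u$ when $p=\infty$. It is $O(|z|^c)$ at $0$, and $\eta_u$ has density $\sqrt{\mathcal Q_-(y)}/(\pi y)$. The measure $\eta_u$ depends continuously on $u$ in the weak topology, and $\phi_u$ does so locally uniformly. Moreover, $\phi_u$ is nonincreasing in $u$, and $\phi_u\to W_0-W_0(y_*)$ locally uniformly as $u\to0$.
\end{lemma}

\begin{lemma}\label{l:des}
Let $W$ be as in \eqref{e:W}, and let $(e,e')$ be a gap of a nonatomic compactly supported positive measure on $D$. Count the zeros of $g=yW'-H$ in the gap, including those endpoints in $(0,\infty)$ at which $g$ tends to $0$. There are at most three. There are at most two if $e=0$, and at most one if $e'=\infty$ or $q\le2$. Consequently, $\phi_u>0$ on every gap of $\eta_u$.
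\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:rate}]
Let $r_1$ and $r_2$ be the values of $r$ that separate the types in Proposition \ref{p:shape}. Dilate $\mu=\mu^u$ so that $\|\mu\|_\infty=1$. Its image $\eta$ under squaring is the equilibrium measure of a field \eqref{e:W}, and $\lambda=-\tau qm_q(\mu)$ by Lemma \ref{l:lag}.

\emph{Type III.} Write $y=y_0+\varrho\cos\varphi$ on the support $[b,1]$, and let $\omega=\dd\varphi/\pi$ be its arcsine law. Put $f_k=\int f\cos k\varphi\,\dd\omega$ and $\langle f,g\rangle=2\sum_{k\ge1}kf_kg_k$. The expansion $\log|y-y'|=\log\frac\varrho2-2\sum_{k\ge1}k^{-1}\cos k\varphi\cos k\varphi'$ shows that
\begin{equation}\label{e:cheb}
\eta=\Bigl(1-2\sum_{k\ge1}kW_k\cos k\varphi\Bigr)\omega,\qquad\int f\dd\eta=\int f\dd\omega-\langle W,f\rangle.
\end{equation}
If $\alpha_k=(f')_k$, then
\begin{equation}\label{e:rec}
kf_k=\tfrac\varrho2(\alpha_{k-1}-\alpha_{k+1}),\qquad(yf')_k=y_0\alpha_k+\tfrac\varrho2(\alpha_{k-1}+\alpha_{k+1}).
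\end{equation}
By Lemma \ref{l:an}, the density of $\eta$ is bounded at $b$, and also at $1$ if $p<\infty$. By \eqref{e:cheb} and \eqref{e:rec}, these conditions read $\int(1-y)W'\dd\omega=-1$ and $\int(y-b)W'\dd\omega=1$. Solving them, with $A_s=A_s(b)$, we get
\begin{equation}\label{e:Wb}
W=\frac{1+\theta}{PA_p}y^P-\frac\theta{QA_q}y^Q,\qquad(1+\theta)v_p=\theta v_q,
\end{equation}
where the first term of $W$ is absent if $p=\infty$.

Next take $f=y^{s/2}$ and $g=y^{s'/2}$, and let $\alpha_k'=(g')_k$. Then \eqref{e:rec} gives $(s+s')kf_kg_k=E_{k-1}-E_k$, where
$$E_k=\varrho y_0(\alpha_k\alpha'_{k+1}+\alpha_{k+1}\alpha_k')+\varrho^2(\alpha_k\alpha_k'+\alpha_{k+1}\alpha'_{k+1}).$$
Since $E_0=(yf')_0(yg')_0-b\alpha_0\alpha_0'$, summation over $k$ yields
\begin{equation}\label{e:covar}
\langle y^{s/2},y^{s'/2}\rangle=\frac{ss'}{2(s+s')}A_sA_{s'}(1-bv_sv_{s'}).
\end{equation}
Inserting \eqref{e:Wb} and \eqref{e:covar} into \eqref{e:cheb}, we obtain
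\begin{equation}\label{e:mom}
m_q(\mu)=\tfrac12A_q\bigl(1+(1+\theta)\chi\bigr),\qquad m_p(\mu)=\tfrac12A_p(1+\theta\chi)\quad\text{if }p<\infty.
\end{equation}
The function $L^\eta-W$ is constant on $[b,1]$. Integrating it against $\eta$ and against $\omega$ gives
\begin{equation}\label{e:ent}
2\Sigma(\mu)=\log\frac{1-b}4+\int W\dd(\eta-\omega)=\log\frac{1-b}4+\frac{1+\theta}p(\theta\chi-1)-\frac\theta q\bigl((1+\theta)\chi-1\bigr).
\end{equation}
As $\Sigma(\mu_r)=\Sigma(\mu)-\log\|\mu\|_p$, we arrive at \eqref{e:par}.

Letting $s'\to0$ in \eqref{e:covar} and using $A_{-2}=b^{-1/2}$, we also find $\langle y^{s/2},\log y\rangle=A_s(1-\sqrt b\,v_s)$. Together with $\int\log y\,\dd\omega=2\log\frac{1+\sqrt b}2$, this gives
\begin{equation}\label{e:phi0}
\phi(0)=\log\frac{1-b}4-\int W\dd\omega-\int\log y\,\dd\eta=2\Bigl(\frac1q-\frac1p\Bigr)\theta v_q\sqrt b-2\operatorname{artanh}\sqrt b.
\end{equation}

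\emph{Type I.} On $[-1,1]$ we have $L^\mu=\sigma'V_p-\theta V_q+\text{const}$ for some $\theta>0$. By \eqref{e:ull}, $\mu=\sigma'\nu_p-\theta\nu_q+(1+\theta-\sigma')\nu_\infty$, because the difference of the two sides has zero mass and zero energy. If $p<\infty$, the density is bounded at $1$, which forces $\sigma'=1+\theta$. So in all cases $\mu=(1+\theta)\nu_p-\theta\nu_q$, and its positivity means that $\theta\le\theta_1$.

Conversely, let $0<\theta\le\theta_1$. By Lemma \ref{l:ST}, we only have to check that $W-L^\eta$ increases on $(1,\infty)$ when $p<\infty$. This follows from Lemma \ref{l:des}, since $g(1)=0$ and $g(y)\to+\infty$. The identities \eqref{e:mom} with $b=0$ follow from \eqref{e:ull}, and then \eqref{e:ent} and \eqref{e:par} follow as before. As $x\downarrow0$, $h_s(x)$ has order $x^{s-1}$, $\log(1/x)$ or $1$ for $s<1$, $s=1$ or $s>1$. Hence $\theta_1>0$ exactly when $q>1$.

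\emph{Type II.} Choose the branch $\sqrt{\Pi(z)}\sim z^2$ off the support, so that $\int(z-t)^{-1}\xi(\dd t)=1/\sqrt{\Pi(z)}$. On the support the boundary values of $H$ satisfy $H_++H_-=2yW'$. Lemma \ref{l:an} controls $H$ at the endpoints, so the Plemelj formula gives
\begin{equation}\label{e:ple}
\frac{H(z)}{\sqrt{\Pi(z)}}=\int\frac{tW'(t)}{z-t}\,\xi(\dd t)+\frac{c'}{z-1},\qquad c'=0\ \text{ if }p<\infty.
\end{equation}
The left side is $O(z^{-2})$. Therefore $\vartheta:=\tau QB_q$ equals $\sigma PB_p$, or $c'$ if $p=\infty$. Here $B_s>0$, because $\xi$ has mass zero and $t^{s/2}$ increases. Thus \eqref{e:ple} becomes
\begin{equation}\label{e:M}
zW'(z)-H(z)=\vartheta M(z)\sqrt{\Pi(z)}.
\end{equation}
Taking imaginary parts gives the stated density, and shows that $M\le0$ on $(0,a)$ and $M\ge0$ on $(b,1)$. On $(a,b)$ we have $y\phi'=-\vartheta M\sqrt{|\Pi|}$. The integral condition thus says that $\phi(a)=\phi(b)$. By Lemma \ref{l:des}, $\phi'$ has just one zero in $(a,b)$, and $M$ changes sign there from $-$ to $+$.

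Conversely, let $(a,b)$ satisfy the sign condition and the integral condition. Take $\vartheta=1$ and define $\sigma,\tau,c'$ and $H$ by the relations above. Then $H(z)/z$ is the Cauchy transform of the positive measure $\eta=|M|\sqrt{|\Pi|}\,\dd y/(\pi y)$ on $[0,a]\cup[b,1]$. By \eqref{e:M}, $W-L^\eta$ takes the same constant value on both intervals, and it is not smaller in between. If $p<\infty$, it increases on $(1,\infty)$ by Lemma \ref{l:des}. After normalization, $\eta$ is therefore the equilibrium measure of a field \eqref{e:W}. Lemma \ref{l:lag} now gives the uniqueness of $(a,b)$ for a given $r$.

Since $0$ lies in the support, $L^\mu(x)-\frac12W(x^2)$ equals $L^\mu(0)$ there. Hence $\Sigma(\mu)=\frac{1-\lambda}{2p}+\frac\lambda{2q}+\int\log|x|\dd\mu$, which gives the formula for $\Lambda$.

\emph{The parameter ranges.} In types I and III, the parameter $\theta$, respectively $b$, depends continuously on $r$ and determines $r$. Also $\theta\to0$ as $r\downarrow r_{p,q}$, and $b\to1$ as $r\uparrow1$. So both parametrizations are increasing.

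Suppose type II does not occur. As $r\downarrow r_1$, the measures $\eta$ converge to a measure with support $[0,1]$, so $b$ runs over all of $(0,1)$. If $q>1$, then $v_s\to s/(s-1)=\pi h_s(0)$ as $b\to0$, for $s=p,q$. Passing to the limit in \eqref{e:Wb}, we get
\begin{equation}\label{e:inf}
\inf_{(0,1)}\frac{h_p}{h_q}=\frac{\theta_1}{1+\theta_1}=\frac{h_p(0)}{h_q(0)}.
\end{equation}
This gives $\theta_1$ for $1<q\le2$. For $2<s<\infty$, integration by parts yields
$$\frac{h_s(x)}{h_s(0)}-1=(s-1)(s-2)\int_0^1t^{s-3}\Bigl(t-\sqrt{(t^2-x^2)_+}\Bigr)\dd t-(s-1)\bigl(1-\sqrt{1-x^2}\bigr).$$
As $x\downarrow0$, this is asymptotic to a positive multiple of $x^{s-1}$ if $s<3$, to $x^2\log(1/x)$ if $s=3$, and to $\frac{s-1}{2(s-3)}x^2$ if $s>3$. For $s=\infty$ the left side is asymptotic to $x^2/2$. So if $p>q>2$, then $h_p(x)/h_q(x)<h_p(0)/h_q(0)$ for small $x$. This contradicts \eqref{e:inf}, and type II must occur.

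In that case there is a largest $u_0$ of type III, and $\phi_{u_0}(0)=0$ by continuity. For $u<u_0$, Lemma \ref{l:ST}(ii) shows that $\phi_u-\phi_{u_0}$ extends to a nonnegative harmonic function on $\C\setminus S_{u_0}$. It is not constant, so $\phi_u(0)>0$. By \eqref{e:phi0}, the value of $b$ at $u_0$ is the largest root of \eqref{e:bstar}.
\end{proof}

\subsection{Proofs of technical results}

\begin{proof}[Proof of Proposition \ref{p:shape}]
By Lemmas \ref{l:an} and \ref{l:des}, $S_u\setminus\{0\}=\{\phi_u=0\}\setminus\{0\}$. Hence $S_u$ increases with $u$. Since $\mathcal Q$ is analytic, the components of $S_u$ can accumulate only at $0$.

Suppose that a component of $S_{u_0}$ contains neither $0$ nor $y_*$. Enclose it in a compact interval $J\subset(0,\sup D)\setminus\{y_*\}$ whose endpoints lie outside $S_{u_0}$, and hence outside $S_u$ for all $u\le u_0$. Consider the set of $u\in(0,u_0]$ for which $S_u$ meets $J$. It is open, because it is described by $\eta_u(\operatorname{int}J)>0$. It is closed, because it is also described by $\min_J\phi_u=0$. It contains $u_0$, but by Lemma \ref{l:an} it contains no small $u$. This is impossible. Thus every component contains $0$ or $y_*$, and $S_u$ has one of the three types.

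If $S_u=[0,c]$, then $c\ge y_*$. Indeed, $cW_0'(c)=H(c)>0$ if $p<\infty$, and $c=1$ otherwise. The order of the types now follows from the monotonicity of $S_u$. For small $u$ we have $\phi_u(0)>0$, so the type is III. Type II means that $\phi_u$ is positive at a point with mass on both sides, which is an open condition. It requires three zeros of $g$ in $[a,b]$, so Lemma \ref{l:des} excludes it when $q\le2$.

Lemma \ref{l:lag} applies to $\mu^u$, and $r(u)$ is continuous. If $r(u)=r(u')$, that lemma shows that $\mu^u$ and $\mu^{u'}$ are dilates of each other. Then for some $c>0$, with $c=1$ if $p=\infty$, the function $W_0(cy)/u-W_0(y)/u'$ is constant on an interval. This forces $u=u'$. As $u\to0$, the support shrinks to $y_*$ and $r(u)\to1$. As $u\to\infty$, a dilation turns $W_0/u$ into \eqref{e:W} with $\sigma=1$ and $\tau\to0$. The corresponding equilibrium measures have uniformly bounded supports and converge to the one for $\tau=0$, so $r(u)\to r_{p,q}$.

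It remains to check regularity. Away from $0$ it follows from Lemma \ref{l:an}. At $0$ we use the formulas for the density in the proof of Theorem \ref{t:rate}, which were derived from the type of the support alone. Type I is covered by Section \ref{s:pre}. In type II we have $B_sM_s(y)=\mathrm{p.v.}\int t^{s/2}(t-y)^{-1}\xi(\dd t)$ on $(0,a)$. Near $0$, the density of $t^{s/2}\xi$ is $t^{(s-1)/2}$ times an analytic function. The principal value is therefore an analytic function plus an analytic multiple of $y^{(s-1)/2}$ or of $y^{(s-1)/2}\log y$. The criterion at the end of Section \ref{s:pre} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:an}]
We use a version of the identity in \cite{DKM98}. For nonreal $z$, perturb $\eta_u$ along the real and imaginary parts of the vector field $t\mapsto\frac t{z-t}-\frac t{z-1}$, which vanishes at $0$ and $1$. Stationarity of the energy gives
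$$(H-zW_0')^2=(zW_0')^2-2z\int\frac{zW_0'(z)-tW_0'(t)}{z-t}\,\eta_u(\dd t)+\frac{c_uz}{z-1},\qquad c_u=u^2-2\int tW_0'\dd\eta_u.$$
The right side is $\mathcal Q$. If $p<\infty$, stationarity under dilations gives $c_u=0$. If $p=\infty$, then $c_u>0$, so $\mathcal Q<0$ just to the left of $1$. At the origin, $\mathcal Q=O(|z|^{\min(Q,1)})$. Stieltjes inversion gives the density. In particular, $L^{\eta_u}$ is continuous.

For $u<u'$ we have $\phi_u\ge0=\phi_{u'}$ on $S_{u'}$, so $\phi_u\ge\phi_{u'}$ everywhere by Lemma \ref{l:ST}(ii). Hence the supports stay bounded when $u$ does. The formula for $\mathcal Q$ then bounds the densities uniformly by $Cy^{c-1}|1-y|^{-1/2}$, so the potentials are equicontinuous. As $u$ tends to a positive limit, every weak limit point therefore satisfies the criterion of Lemma \ref{l:ST}(i), and continuity follows from uniqueness. As $u\to0$, the same bound gives $L^{\eta_u}\to0$ locally uniformly.
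\end{proof}

\begin{proof}[Proof of Lemma \ref{l:des}]
Call the measure $\eta$. On the gap,
$$g(y)=-\sum_{k\ge0}y^{-k}\int_{t\le e}t^k\dd\eta+\sum_{k\ge1}y^k\int_{t\ge e'}t^{-k}\dd\eta-\tau Qy^Q+\sigma Py^P,$$
without the last term if $p=\infty$. Order the terms by their exponents. Exponents $\le0$ have coefficients $\le0$, and among the positive exponents only $Q$ can have a negative coefficient. So there are at most three sign changes. There are at most two if $e=0$, since the first sum is then absent. There is at most one if $e'=\infty$ or $Q\le1$, since $Q$ is then the smallest positive exponent.

Descartes' rule bounds the number of zeros by the number of sign changes, and its usual proof applies here. If $v$ lies between two consecutive exponents at which the sign changes, then $(y^{-v}g)'$ has one sign change fewer. By Rolle's theorem it vanishes between any two zeros of $g$, endpoints included.

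For $\eta_u$ we have $g=y\phi_u'$ and $g^2=\mathcal Q$ on the gap, while $\mathcal Q\le0$ on $S_u$. So $g$ tends to zero at each endpoint of the gap in $(0,\infty)$. Suppose $\phi_u(y')=0$ at a point $y'$ of the gap. Then $g(y')=0$, and by Rolle's theorem $g$ has another zero between $y'$ and each such endpoint. This gives five zeros if $0<e<e'<\infty$, and three otherwise. Both are impossible.
\end{proof}

\end{document}
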